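\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The optimal product for the first Grushin eigenvalue]{The optimal cartesian product for the first Grushin eigenvalue: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Luzzini, Provenzano and Stubbe: among cartesian products of given volume, the first Dirichlet eigenvalue of the Grushin operator $\Delta_x+|x|^{2s}\Delta_y$ has a unique minimizer, which is a product of two balls. The proof covers all dimensions and all $s>0$, and it never differentiates an eigenvalue or an eigenfunction with respect to a parameter. Scaling shows that two minimizers have the same potential energy, while Sturm comparison shows that the one which is wider in $x$ has more.
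\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d_1,d_2\geq1$ be integers and let $s>0$. This note concerns the Grushin operator
\[
\Delta_G:=\Delta_x+|x|^{2s}\Delta_y,\qquad (x,y)\in\R^{d_1}\times\R^{d_2},
\]
whose study goes back to Baouendi \cite{Ba67} and Grushin \cite{Gr70}. We write $\lambda_1(\Omega)$ for the lowest Dirichlet eigenvalue of $-\Delta_G$ in a bounded domain (connected open set) $\Omega$.

By analogy with the Faber--Krahn inequality, one may ask which domains of given volume make $\lambda_1$ smallest. Among related works we mention Lamberti, Luzzini and Musolino \cite{LaLuMu21} for a characterization of critical domains, and Frank and Helffer \cite{FrHe26} for inequalities of Faber--Krahn type with a weighted volume. Luzzini, Provenzano and Stubbe \cite{LuPrSt24} answered the question in the class
\[
\mathcal A(V):=\big\{\Omega_1\times\Omega_2:\ \Omega_j\subseteq\R^{d_j}\text{ bounded domains},\ |\Omega_1||\Omega_2|=V\big\},\qquad V>0.
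\]
Their main theorem \cite[Thm.~3.10]{LuPrSt24} says that the problem
\begin{equation}\label{minpb}
\min_{\Omega\in\mathcal A(V)}\lambda_1(\Omega)
\end{equation}
has exactly one solution up to translations in $y$, and that this solution is a product of two balls, the first of which is centered at the origin.

Symmetrization reduces \eqref{minpb} to the choice of the radius of the first ball, and the difficulty is to show that only one radius is optimal. In \cite{LuPrSt24}, which contains the only proof known to us, this is done by a second derivative test. The test rests on the inequality $sE'(\mu)+(1+s)\mu E''(\mu)\geq0$ for the first eigenvalue $E(\mu)$ of $-\Delta+\mu|x|^{2s}$ in a ball. That inequality is obtained from analytic perturbation theory, the Hellmann--Feynman formula, an identity of Pohozaev type, and a Wronskian argument for the linearized equation, which gives the sign of a mixed derivative of the eigenfunction on the boundary.

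Our approach is to compare two hypothetical minimizers directly. By scaling, the potential energy of a minimizer is a fixed fraction of its eigenvalue, so it is the same for both (Proposition \ref{prop:exist}). On the other hand, since the two eigenvalues are equal, Green's formula shows at once that the quotient of the two ground states is monotone. This forces the larger ball to carry more potential energy (Lemma \ref{lem:comp}), a contradiction. Thus we need no perturbation theory, no Pohozaev identity, no linearized equation and no derivatives on the boundary.

The separate ingredients are not new. The reduction to balls and the plan of the existence proof follow \cite{LuPrSt24}. The scaling identity also appears in \cite[\S3.4]{LuPrSt24}, where it is derived after uniqueness, by differentiating the eigenvalue, and serves to estimate the optimal radius. Lemma \ref{lem:comp} is a Sturm comparison. It is an elementary radial form of the single crossing principle of Chiti \cite{Ch82}, which was used to compare weighted integrals of ground states by Ashbaugh and Benguria \cite{AsBe92} and, for Schr\"odinger operators, by Benguria and Linde \cite[\S5]{BeLi06}. See also Koch \cite{Ko15} for an infinitesimal version in one dimension. Our contribution is the observation that these two facts alone imply uniqueness.

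Section \ref{sec:pre} fixes the notation and states the classical results that we use. Section \ref{sec:min} contains the complete proof, which ends with Theorem \ref{thm:main} and assumes no result of \cite{LuPrSt24}.

\section{Preliminaries on eigenvalues and rearrangements}\label{sec:pre}

The first Grushin eigenvalue is given by
\[
\lambda_1(\Omega)=\inf\left\{\int_\Omega\big(|\nabla_xu|^2+|x|^{2s}|\nabla_yu|^2\big)\,dx\,dy:\ u\in C_c^\infty(\Omega),\ \|u\|_2=1\right\}.
\]
We denote by $\mu_1(U)$ the first eigenvalue of the Dirichlet Laplacian in $U$, and we set $B_R:=\{x\in\R^{d_1}:|x|<R\}$. Functions in $H^1_0(U)$ are extended by zero, and integrals with no indicated domain are over $\R^{d_1}$.

For a bounded domain $U\subseteq\R^{d_1}$ and $\mu>0$, let
\begin{equation}\label{Edef}
E_1(\mu,U):=\min\left\{\int\big(|\nabla f|^2+\mu|x|^{2s}f^2\big)\,dx:\ f\in H^1_0(U),\ \|f\|_2=1\right\}.
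\end{equation}
By standard elliptic theory (see Gilbarg and Trudinger \cite[Chapters 6 and 8]{GiTr01}), there is exactly one non-negative minimizer $f$, which we call the \emph{ground state}. It is positive and of class $C^2$ in $U$, where it solves
\[
-\Delta f+\mu|x|^{2s}f=E_1(\mu,U)f.
\]
If $U=B_R$, uniqueness implies that $f$ is radial (even, if $d_1=1$). Moreover, $E_1(\mu,U)$ is strictly increasing in $\mu$, as one sees by testing \eqref{Edef} with the ground state for a larger value of $\mu$.

The rearrangement $f^*$ of a non-negative $f\in H^1_0(U)$ is the non-negative function whose level sets $\{f^*>t\}$, $t>0$, are the balls centered at the origin with volume $|\{f>t\}|$. For the next two theorems we refer to Henrot \cite[\S2.1 and \S3.2]{He06}.

\begin{thm}[P\'olya--Szeg\H{o}]\label{PS}
If $f\in H^1_0(U)$ is non-negative and $|U|=|B_R|$, then $f^*\in H^1_0(B_R)$, $\|f^*\|_2=\|f\|_2$ and $\|\nabla f^*\|_2\leq\|\nabla f\|_2$.
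\end{thm}

\begin{thm}[Faber--Krahn]\label{FK}
If $U\subseteq\R^{d_2}$ is a bounded domain and $D$ is a ball of the same volume, then $\mu_1(U)\geq\mu_1(D)$. Equality holds only if $U$ is a translate of $D$, up to a set of zero capacity.
\end{thm}

\begin{rem}\label{rem:cap}
Dirichlet eigenvalues do not detect sets of zero capacity. Hence, as in \cite{LuPrSt24}, uniqueness is understood up to such sets in each factor. We will use the following standard fact: if $U\subseteq B_R$ is open and a function in $H^1_0(U)$ agrees almost everywhere in $B_R$ with a continuous positive function, then $B_R\setminus U$ has zero capacity. Indeed, the quasi-continuous representative of a function in $H^1_0(U)$ vanishes quasi-everywhere outside $U$ (see Henrot and Pierre \cite[\S3.3]{HePi18}).
\end{rem}

\section{The minimization problem in cartesian product domains}\label{sec:min}

We first separate the variables, in the form
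\begin{equation}\label{sep}
\lambda_1(\Omega_1\times\Omega_2)=E_1\big(\mu_1(\Omega_2),\Omega_1\big).
\end{equation}
To obtain ``$\geq$'', take $u\in C_c^\infty(\Omega_1\times\Omega_2)$ and apply the variational characterization of $\mu_1(\Omega_2)$ to each $u(x,\cdot)$, and then \eqref{Edef} to each $u(\cdot,y)$. To obtain ``$\leq$'', take $u(x,y)=f(x)g(y)$ and pass to the infimum over $g$, and then over $f$.

Fix $V>0$. For $R>0$, let $D_R\subseteq\R^{d_2}$ be the ball of volume $V/|B_R|$ centered at the origin, so that $B_R\times D_R\in\mathcal A(V)$. Its radius is proportional to $R^{-d_1/d_2}$, and therefore
\[
m(R):=\mu_1(D_R)=cR^{2d_1/d_2},\qquad c=c(d_1,d_2,V)>0.
\]
We set
\[
\Lambda(R):=\lambda_1(B_R\times D_R)=E_1\big(m(R),B_R\big)
\]
and call $f_R$ the corresponding ground state. Then $\Lambda(R)$ is the sum of the kinetic and potential energies
\[
K(R):=\int|\nabla f_R|^2\,dx,\qquad P(R):=m(R)\int|x|^{2s}f_R^2\,dx.
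\]

\subsection{Existence of a minimizer}

Symmetrization reduces problem \eqref{minpb} to the minimization of $\Lambda$. In the first factor this is the known Faber--Krahn inequality for Schr\"odinger operators (see Benguria, Linde and Loewe \cite{BeLiLo12}), whose proof we include.

\begin{prop}\label{prop:balls}
Let $\Omega_1\times\Omega_2\in\mathcal A(V)$ and let $|B_R|=|\Omega_1|$. Then $\lambda_1(\Omega_1\times\Omega_2)\geq\Lambda(R)$. If equality holds then, up to sets of zero capacity, $\Omega_1=B_R$ and $\Omega_2$ is a translate of $D_R$.
\end{prop}

\begin{proof}
By \eqref{sep} and Theorem \ref{FK} we have $\lambda_1(\Omega_1\times\Omega_2)\geq E_1(m(R),\Omega_1)$, with equality only if $\Omega_2$ is as stated. Let $f$ be the ground state for $E_1(m(R),\Omega_1)$. If $A\subseteq\R^{d_1}$ is a bounded measurable set with $|A|=|B_\rho|$, then
\[
\int_A|x|^{2s}\,dx-\int_{B_\rho}|x|^{2s}\,dx=\int_{A\triangle B_\rho}\big||x|^{2s}-\rho^{2s}\big|\,dx.
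\]
Choosing $A=\{f^2>t\}$ and integrating over $t>0$, we get $\int|x|^{2s}f^2\,dx\geq\int|x|^{2s}(f^*)^2\,dx$, with equality only if $f=f^*$ almost everywhere. Together with Theorem \ref{PS}, this gives $E_1(m(R),\Omega_1)\geq\Lambda(R)$.

In case of equality, $f^*$ is a minimizer in $B_R$ and $f=f^*=f_R$ almost everywhere. Ground states are positive, so $|\Omega_1\triangle B_R|=0$. Since $\Omega_1$ is open, this implies $\Omega_1\subseteq B_R$, and Remark \ref{rem:cap} applies.
\end{proof}

A single test function gives both the continuity of $\Lambda$ and a necessary condition for a minimum.

\begin{prop}\label{prop:exist}
The function $\Lambda$ attains its minimum in $(0,+\infty)$, and every minimum point $R$ satisfies
\begin{equation}\label{balance}
P(R)=\frac{\Lambda(R)}{1+\beta},\qquad\text{where }\beta:=s+\frac{d_1}{d_2}.
\end{equation}
\end{prop}

\begin{proof}
Using $t^{-d_1/2}f_R(x/t)$ as a test function in $B_{tR}$, we find
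\begin{equation}\label{scal}
\Lambda(tR)\leq t^{-2}K(R)+t^{2\beta}P(R)\qquad\forall\,t,R>0,
\end{equation}
with equality at $t=1$. If $R$ minimizes $\Lambda$, then the right-hand side is smallest at $t=1$. Hence $K(R)=\beta P(R)$, which is \eqref{balance}.

We turn to existence. By \eqref{scal}, applied to the pairs $(t,R)$ and $(1/t,tR)$, the quotient $\Lambda(tR)/\Lambda(R)$ lies between $t^{-2}$ and $t^{2\beta}$. So $\Lambda$ is continuous, and it remains to check that it diverges at both ends of $(0,+\infty)$. As $R\to0^+$, we have $\Lambda(R)\geq R^{-2}\mu_1(B_1)\to+\infty$. For the other end, apply the inequality $\sup\varphi^2\leq\int_\R|\varphi\varphi'|$, valid for $\varphi\in H^1(\R)$, on lines parallel to a coordinate axis. It gives $\int_{B_\varepsilon}f_R^2\,dx\leq2\varepsilon\|f_R\|_2\|\nabla f_R\|_2$ for all $\varepsilon>0$, whence
\[
1=\int_{|x|<\varepsilon}f_R^2\,dx+\int_{|x|\geq\varepsilon}f_R^2\,dx\leq2\varepsilon\sqrt{\Lambda(R)}+\frac{\Lambda(R)}{\varepsilon^{2s}m(R)}.
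\]
With $\varepsilon=\frac14\Lambda(R)^{-1/2}$ this reads $m(R)\leq2\cdot16^s\Lambda(R)^{1+s}$. Thus $\Lambda(R)\to+\infty$ as $R\to+\infty$.
\end{proof}

\subsection{The Schr\"odinger ground states in two balls}

The next lemma is the only further information on ground states that we need.

\begin{lem}\label{lem:comp}
Let $0<R<S$ and $0<\mu\leq\nu$ be such that $E_1(\mu,B_R)\geq E_1(\nu,B_S)$, and let $f$ and $g$ be the respective ground states. Then
\[
\int|x|^{2s}f^2\,dx<\int|x|^{2s}g^2\,dx.
\]
\end{lem}

\begin{proof}
Let primes denote radial derivatives. For $0<r<R$, Green's formula and the two eigenvalue equations give
\begin{align*}
|\partial B_r|\,(fg'-gf')(r)&=\int_{B_r}(f\Delta g-g\Delta f)\,dx\\
&=\int_{B_r}\big((\nu-\mu)|x|^{2s}+E_1(\mu,B_R)-E_1(\nu,B_S)\big)fg\,dx\geq0,
\end{align*}
where $|\partial B_r|=2$ if $d_1=1$. So $g/f$ is non-decreasing in $(0,R)$. Since $f$ vanishes outside $B_R$, there is $\rho\in[0,R]$ such that $g\leq f$ for $|x|<\rho$ and $g\geq f$ for $|x|>\rho$. As $\|f\|_2=\|g\|_2$, we conclude that
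\[
\int|x|^{2s}(g^2-f^2)\,dx=\int\big(|x|^{2s}-\rho^{2s}\big)(g^2-f^2)\,dx>0,
\]
because the last integrand is non-negative, and is positive for $R<|x|<S$.
\end{proof}

\subsection{Uniqueness of the minimizer}

We can now prove the theorem of Luzzini, Provenzano and Stubbe.

\begin{thm}\label{thm:main}
Let $d_1,d_2\geq1$, $s>0$ and $V>0$. There is a radius $R^*>0$ such that
\[
\lambda_1(B_{R^*}\times D_{R^*})\leq\lambda_1(\Omega)\qquad\forall\,\Omega\in\mathcal A(V).
\]
Up to translations in $\R^{d_2}$ and to sets of zero capacity in the factors, $B_{R^*}\times D_{R^*}$ is the only minimizer of $\lambda_1$ in $\mathcal A(V)$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:balls} and \ref{prop:exist}, minimizers exist and, up to the stated identifications, they are the sets $B_R\times D_R$ with $R$ a minimum point of $\Lambda$. Suppose that $R<S$ are two minimum points. Then $m(R)<m(S)$ and $\Lambda(R)=\Lambda(S)$, so Lemma \ref{lem:comp} applies to $f_R$ and $f_S$ and yields
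\[
P(R)=m(R)\int|x|^{2s}f_R^2\,dx<m(S)\int|x|^{2s}f_S^2\,dx=P(S).
\]
But by \eqref{balance} both sides equal $(\min\Lambda)/(1+\beta)$, a contradiction.
\end{proof}

\begin{rem}
The argument in \cite{LuPrSt24} also shows that $\Lambda$ has no critical point other than $R^*$. This too follows from Lemma \ref{lem:comp}. Since \eqref{scal} is an equality at $t=1$, identity \eqref{balance} holds at every critical point, so it is enough to see that $P/\Lambda$ is strictly increasing. Let $L:=m(R)^{1/(2+2s)}R$, which increases strictly with $R$, and let $h_L$ be the ground state for $E_1(1,B_L)$. A dilation gives
\[
\frac{P(R)}{\Lambda(R)}=\frac{\int|x|^{2s}h_L^2\,dx}{E_1(1,B_L)}.
\]
The denominator is non-increasing in $L$ by \eqref{Edef}. Hence the numerator is strictly increasing, by Lemma \ref{lem:comp} with $\mu=\nu=1$.
\end{rem}

\end{document}
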